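# ON THE POISSON EQUATION AND DIFFUSION APPROXIMATION FOR FULLY COUPLED DEGENERATE SYSTEMS

Claude

*Autonomous unpublished manuscript*

We study diffusion approximation when the fast diffusion is degenerate and its coefficients depend on the slow variable. We show that a Doeblin condition is not enough, even for smooth coefficients: the slow component may escape to infinity instantly. We then find the exact threshold. Two exponents $\alpha$ and $\beta$ measure how much the fast flow contracts and expands while its Malliavin matrix is degenerate. The approximation holds for all systems with these exponents if and only if $\alpha+\beta\ge1$. The solution of the Poisson equation need not be differentiable in this range.

**1. Introduction.** Let $(X^\varepsilon,Y^\varepsilon)\in\mathbb R^d\times\mathbb R^\ell$ solve

$$
\begin{aligned}
dX^\varepsilon_t&=\varepsilon^{-2}b(X^\varepsilon_t,Y^\varepsilon_t)\,dt+\varepsilon^{-1}\sigma(X^\varepsilon_t,Y^\varepsilon_t)\,dB_t,\\
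dY^\varepsilon_t&=(F+\varepsilon^{-1}G)(X^\varepsilon_t,Y^\varepsilon_t)\,dt+H(X^\varepsilon_t,Y^\varepsilon_t)\,dB_t,
\end{aligned}\tag{1}
$$

with a fixed initial point. When the slow variable is frozen at $y$, the fast motion has generator $L$ and invariant measure $\mu^y$, for which $G$ is centered. The problem of the convergence of $Y^\varepsilon$ to a diffusion goes back to Khasminskii [10] and Papanicolaou, Stroock and Varadhan [16]. The usual proofs, and the usual formula for the limiting drift, involve the derivative in $y$ of the solution $\bar G$ of the Poisson equation $L\bar G=-G$.

Pardoux and Veretennikov developed this theory in the whole space. In [17] the fast diffusion is elliptic and does not depend on $y$. In [18] it is elliptic and depends on $y$, so that the system is fully coupled. In [19] ellipticity is replaced by a local Doeblin condition, but $b$ and $\sigma$ do not depend on $y$, $H=0$, and convergence holds in the $S$-topology. The remaining case, both degenerate and fully coupled, is our subject.

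Röckner and Xie [20] have since weakened the regularity needed in the elliptic case. Crisan et al. [4] treated the Poisson equation with a parameter under exponential stability assumptions. Xie and Zhang [22] obtained results uniform in time, which apply to some degenerate Langevin systems. The closest work to ours is that of Hairer and Pardoux [9] on degenerate periodic homogenization. There the fast motion does not depend on the slow variable, and a bound on the Jacobian outside the Hörmander set makes the corrector differentiable. To our knowledge, it has not been decided whether the theorem of [18] holds in the class of [19].

We show that it does not, and we locate the point where it fails. Let $J$ be the Jacobian of the frozen flow at some time, and $D$ the event that its Malliavin matrix is nearly singular. Suppose that, uniformly in the starting point,

$$\mathbb E[|J|^\beta;D]<1,\qquad \mathbb E[|J^{-1}|^\alpha;D]<1 .$$

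If $\alpha+\beta\ge1$, the diffusion approximation holds in the locally uniform topology (Theorem 3). If $\alpha+\beta<1$, there is a smooth system with $d=2$, elliptic outside a square, for which $Y^\varepsilon_t\to+\infty$ at every $t>0$ (Theorem 1). The reason for the threshold is simple. A perturbation received while the noise is inactive can be carried forward at the price $|J|$, or backward at the price $|J^{-1}|$, and only the smaller price has to be paid.

The condition of [9] corresponds to $(\alpha,\beta)=(0,1)$. Our theorem also covers systems for which $\bar G$ has an arbitrarily small Hölder exponent. It includes the Hörmander case and shows that, for real-analytic coefficients, ergodicity in total variation is enough, in both cases given uniform nondegeneracy at infinity. Unlike [17]–[19], we take the coefficients smooth and $F,G,H$ bounded.

Several ideas are borrowed. Differentiating with a loss of one derivative between two norms comes from the linear response theory of Gouëzel and Liverani [7] and Hairer and Majda [8]. Delayed conditional expectations are used by Kushner [12] and Dolgopyat [5]. The decompositions in Lemma 2 resemble the standard families of [3]. Zeros of a moment Lyapunov function appear as scaling exponents in Baxendale and Stroock [2], and failure of linear response is known for deterministic maps [1].

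Section 2 lists the assumptions. Section 3 gives sufficient conditions for them and constructs the counterexample. Section 4 contains the main estimates, which are applied to the Poisson equation in Section 5 and to system (1) in Section 6.

**2. Assumptions and moment bounds.** Write $\langle x\rangle=(1+|x|^2)^{1/2}$, and $|\cdot|$ for the operator norm of a matrix. The class $C_b^\infty$ consists of functions that are bounded together with all their derivatives. We assume

$(A_r)$ $\quad\sigma,F,G,H$ and $\nabla b$ belong to $C_b^\infty$.

The frozen equation is

$$dX_t=b(X_t,y)\,dt+\sigma(X_t,y)\,dB_t,\qquad X_0=x.\tag{2}$$

Denote by $\mu_t^{x,y}$ the law of $X_t$, by $J_t=\partial X_t/\partial x$ its Jacobian, and by

$$\gamma_t=J_t\Big(\int_0^tJ_s^{-1}\sigma\sigma^*(X_s,y)(J_s^{-1})^*ds\Big)J_t^*$$

its Malliavin matrix. Fix $\alpha,\beta\in[0,1]$. The next three conditions are required for each compact set $\mathcal K\subset\mathbb R^\ell$, with constants that may depend on $\mathcal K$.

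$(A_b)$ $\quad\lim_{|x|\to\infty}\sup_{y\in\mathcal K}(b(x,y),x)=-\infty$.

$(A_M)$ $\quad$ Equation (2) has an invariant probability measure $\mu^y$, and for every $N$ there are $C,m$ such that

$$\operatorname{var}(\mu^{x,y}_t-\mu^y)\le C\langle x\rangle^m(1+t)^{-N},\qquad y\in\mathcal K .$$

$(A_{\alpha,\beta})$ $\quad$ There are $t_0,\delta_0>0$ such that

$$\sup_{x,\;y\in\mathcal K}\mathbb E_{x,y}\big[|J_{t_0}|^\beta;\det\gamma_{t_0}\le\delta_0\big]<1,\qquad
\sup_{x,\;y\in\mathcal K}\mathbb E_{x,y}\big[|J_{t_0}^{-1}|^\alpha;\det\gamma_{t_0}\le\delta_0\big]<1 .$$

For fixed $y$, the bound in $(A_M)$ follows from $(A_b)$, the exit time condition $(A_T)$ and the local Doeblin condition $(D_\ell)$ of [19]; see Proposition 1 there. Finally, call $g$ *centered* if $\mu^y(g):=\int g(x,y)\mu^y(dx)=0$ for all $y$, and assume

$(A_G)$ $\quad G$ is centered.

We speak of the *uniform case* when $\mathcal K=\mathbb R^\ell$ is allowed. Any system becomes uniform if $y$ is replaced in all coefficients by $\psi(y)$, where $\psi\in C_b^\infty$ is the identity on a large ball. We call this operation *truncation*.

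On the fast time scale, (1) reads

$$dX=b\,dt+\sigma\,dB,\qquad dY=(\varepsilon G+\varepsilon^2F)\,dt+\varepsilon H\,dB.\tag{3}$$

Its generator is $L+\varepsilon L_1+\varepsilon^2L_2$, where

$$L_1=G\cdot\nabla_y+\sum_{i,j}(\sigma H^*)_{ij}\partial_{x_i}\partial_{y_j},\qquad L_2=F\cdot\nabla_y+\tfrac12\sum_{i,j}(HH^*)_{ij}\partial_{y_i}\partial_{y_j}.$$

Let $P^\varepsilon_t$ be the semigroup of (3), and $P_t=P^0_t$. Both preserve $C_b^\infty$. In the uniform case $(A_b)$ gives $L\langle x\rangle^{m+2}\le C_m-\langle x\rangle^m$ for every $m\ge0$. Hence, for all $\varepsilon$,

$$\mathbb E\langle X_t\rangle^{m+2}+\mathbb E\int_0^t\langle X_s\rangle^m ds\le\langle x\rangle^{m+2}+C_mt.\tag{4}$$

**3. Sufficient conditions and one example.** Let $V_0$ be the Stratonovich drift of (2) and $V_1,V_2,\dots$ the columns of $\sigma$. Let $r(x)$ be the dimension at $x$ of the span of $V_1,V_2,\dots$ and their iterated brackets with $V_0,V_1,\dots$. Hörmander's condition at $x$ means $r(x)=d$. Let $\tau$ be the first time at which $r(X_t)=d$.

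PROPOSITION 1. *Assume $(A_r)$ and that, for some $t_0>0$ and every compact $\mathcal K$,*

$$\lim_{\delta\to0}\ \limsup_{|x|\to\infty}\ \sup_{y\in\mathcal K}\mathbb P_{x,y}(\det\gamma_{t_0}\le\delta)=0.\tag{$A_\infty$}$$

(i) *Condition $(A_{\alpha,\beta})$ holds if, for every $(x,y)$,*

$$\mathbb E_{x,y}[|J_{t_0}|^\beta;\tau\ge t_0]<1,\qquad\mathbb E_{x,y}[|J^{-1}_{t_0}|^\alpha;\tau\ge t_0]<1 .$$

(ii) *It holds for all $\alpha,\beta$ if Hörmander's condition is satisfied everywhere. This is so whenever $b$ and $\sigma$ are real-analytic in $x$ and $(A_M)$ holds.*

Condition $(A_\infty)$ holds if (2) is uniformly elliptic outside a bounded set, since a path started far away avoids that set up to time $t_0$ with high probability. It also holds if $b$ is bounded and Hörmander's condition is uniform [13].

PROOF. (i) The matrix $\gamma_t$, $t>0$, is a.s. invertible when $r(x)=d$ [15]. By the Markov property at rational times, $\det\gamma_{t_0}>0$ a.s. on $\{\tau<t_0\}$. Since $|J_{t_0}^{\pm1}|$ have bounded moments, $(A_\infty)$ takes care of large $x$. On a compact set of $(x,y)$, the expectations in $(A_{\alpha,\beta})$ are upper semicontinuous and decrease, as $\delta_0\downarrow0$, to limits smaller than $1$. Compactness provides a common $\delta_0$.

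(ii) Only the analytic case needs a proof. Fix $y$. The measure $\mu^y$ is absolutely continuous, because the flow preserves absolute continuity and $(A_M)$ gives convergence in total variation. The Lie algebra generated by $\partial_t+V_0,V_1,\dots$ has rank $1+r(x)$. By Nagano's theorem [14], this rank is constant along the trajectories of its fields.

Let $r^*=\max r$. The closed set $\{r<r^*\}$ is Lebesgue-null by analyticity, and the process cannot leave it by the Stroock–Varadhan support theorem. So $(A_M)$ forces it to be empty. By Frobenius' theorem and the Stratonovich chain rule, $(t,X_t)$ then stays in a leaf of dimension $1+r^*$. If $r^*<d$, the law of $X_t$ is singular for almost every $t$, which contradicts $(A_M)$. □

THEOREM 1. *Let $\alpha_*,\beta_*\in(0,1)$ and $\theta=\alpha_*+\beta_*$. There is a system* (1) *with $d=2$, $\ell=1$ and $F=H=0$ which satisfies $(A_r)$, $(A_b)$, $(A_M)$, $(A_G)$, and $(A_{\alpha,\beta})$ for all $\alpha<\alpha_*$, $\beta<\beta_*$. Its frozen equations satisfy $(A_T)$ and $(D_\ell)$. Moreover:*

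(i) *The function $\bar G=\int_0^\infty P_tG\,dt$ is not locally Hölder in $y$ of any order greater than $\beta_*$.*

(ii) *If $\theta<\theta'<1$, then for every initial point and every $t>0$,*

$$\varepsilon^{1-\theta'}Y^\varepsilon_t\to+\infty\quad\text{in probability}.$$

PROOF. A. *The exponents.* Let $\Lambda_0(p)$ be the top Dirichlet eigenvalue of $\frac12\partial_u^2+pu$ on $I=(-1,1)$. This function is even and convex, negative at $0$, and tends to $+\infty$ with $p$. Choose $c_1>0$ such that

$$\Lambda_0(c_1\alpha_*)/\alpha_*+\Lambda_0(c_1\beta_*)/\beta_*=0,$$

and put $\lambda(u)=c_1u+\Lambda_0(c_1\alpha_*)/\alpha_*$. The top eigenvalue $\Lambda(p)$ of $\frac12\partial_u^2+p\lambda$ then vanishes at $-\alpha_*$ and $\beta_*$, and is negative in between. Let $\varphi_-$ and $\varphi_+$ be the corresponding positive eigenfunctions, with maximum $1$. Their zeros at $\pm1$ are simple, so $\varphi_+\ge c\varphi_-$.

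B. *The system.* Consider the planar diffusion

$$dU=b_1(U)\,dt+dB^1,\qquad dV=b_2(U,V)\,dt+s(U,V)\,dB^2,\tag{5}$$

with smooth coefficients chosen as follows.

- $b_1=0$ on $[-1,1]$, and $b_1(u)=-u$ for $|u|\ge2$.
- On the square $[-1,1]^2$, $b_2(u,v)=\lambda(u)v$ and $s=0$. Off the square, $s>0$.
- Outside $(-2,2)^2$, $b_2=-v$ and $s=1$.

One can steer $U$ to $3$, then $V$ to any value, and then $U$ quickly to any value. By the support theorem, every open set is therefore reached at any given time with positive probability, locally uniformly in the starting point. Harnack's inequality in a disc where $s=1$ gives the strong local Doeblin condition, as in Lemma 2 of [19], and hence $(D_\ell)$. Conditions $(A_b)$ and $(A_T)$ are clear. Thus (5) satisfies $(A_M)$, and its invariant measure $\mu$ charges every open set.

Take a smooth nonzero $\zeta\ge0$ supported in $[2,4]$, and set

$$G(u,v)=1+\zeta(u)(\tanh v-c_0),$$

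with $c_0$ chosen so that $\mu(G)=0$. To define (1), evaluate the coefficients of (5) and $G$ at $(u,v)=(x_1,x_2+y)$. The frozen processes are translates of (5), so $(A_r)$, $(A_b)$, $(A_M)$ and $(A_G)$ hold.

C. *Condition $(A_{\alpha,\beta})$.* Let $\Gamma_t=\int_0^t\lambda(U_r)\,dr$, and let $\tau_I$ be the exit time of $U$ from $I$. On $\{\tau\ge t\}$ the path stays in the square, where $s$ and $\nabla s$ vanish. Hence

$$J_t=\begin{pmatrix}1&0\\c_1tV_t&e^{\Gamma_t}\end{pmatrix},\qquad|J_t^{\pm1}|\le C(1+t)(1+e^{\pm\Gamma_t}).$$

By the Feynman–Kac formula, $\mathbb E[e^{p\Gamma_t};\tau_I\ge t]\le C_pe^{\Lambda(p)t}$. So Proposition 1(i) applies with a large $t_0$.

D. *Proof of* (i). For a given path of $U$, the solution $V^v_t$ is strictly increasing in its initial value $v$, and $G$ is nondecreasing in $v$. By continuity and compactness, for every $w>0$,

$$\min_{|u|\le1,\ |v|\le1/2}\ \mathbb E\int_0^1[G(U_t,V^{v+w}_t)-G(U_t,V^v_t)]\,dt>0.\tag{6}$$

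The processes $\varphi_+(U_t)e^{\beta_*\Gamma_t}$ and $\varphi_-(U_t)e^{-\alpha_*\Gamma_t}$, stopped at $\tau_I$, are martingales. Let $U_0=0$ and $0<v<1/2$. By optional stopping, $ve^{\Gamma_t}$ reaches $1/2$ before $\tau_I$ with probability at least $\varphi_+(0)(2v)^{\beta_*}$. At that time $V^v=1/2$ and $V^0=0$. The strong Markov property and (6) give $\bar G(0,v)-\bar G(0,0)\ge cv^{\beta_*}$. Since $v=x_2+y$, this proves (i).

E. *A small drift separates the paths.* Let $\tilde V$ solve the equation for $V$ with the additional constant drift $\varepsilon$, with the same noise and initial value. By comparison, $\tilde V\ge V$. Choose $A_0$ such that $e^{-\alpha_*A_0}\le\frac12\min_{|u|\le1/2}\varphi_-$, and suppose first that the starting point lies in

$$\mathsf B=\{|u|\le\tfrac12,\ |v|\le\tfrac12e^{-A_0}\}.$$

Let $\mathcal E$ be the event that, before $\tau_I$, the process $\Gamma$ hits $\log\varepsilon$ without having reached $A_0$ and then returns to $0$. Let $\mathcal E_1$ be the event that the first of these two stages occurs, and $\tau_1$ the time at which it ends. The second martingale gives $\mathbb E[\varphi_-(U_{\tau_1});\mathcal E_1]\ge c\varepsilon^{\alpha_*}$. The first one then gives

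$$\mathbb P(\mathcal E)\ge\varepsilon^{\beta_*}\,\mathbb E[\varphi_+(U_{\tau_1});\mathcal E_1]\ge c\varepsilon^{\theta}.\tag{7}$$

On $\mathcal E$ we have $|V|\le1/2$ until the return time. As long as $\tilde V-V\le1/2$, both paths are in the square and

$$\tilde V_t-V_t=\varepsilon\int_0^te^{\Gamma_t-\Gamma_r}dr .$$

At the return time the right side is at least $(1-\varepsilon)/\max_I|\lambda|$. So on $\mathcal E$ the gap reaches a fixed $w>0$ at a time when $|U|\le1$ and $|V|\le1/2$.

Let $T=\varepsilon^{-\delta}$ with $\delta>0$. The probability that $\tau_I>T-1$ is exponentially small in $T$. Now allow any starting point $z$. Apply (7) from time $T$ on, and then (6), using comparison at both steps. We obtain

$$\mathbb E\int_T^{2T}[G(U_t,\tilde V_t)-G(U_t,V_t)]\,dt\ge c\varepsilon^\theta\,\mathbb P((U_T,V_T)\in\mathsf B).$$

F. *Proof of* (ii). For the coupled system (3), the process $Z=(X^1,X^2+Y)$ solves (5) with the additional drift $\varepsilon G$ in its second component. Let $R_t$ be its semigroup. The drift $\varepsilon(G-1)$ acts only where $s=1$. By Girsanov's theorem and Pinsker's inequality, the laws of $Z$ and $(U,\tilde V)$ on $[0,2T]$ are within $C\varepsilon\sqrt T$ in total variation. Combining this with Step E, $(A_M)$ and $\mu(\mathsf B)>0$, we get, for every $N$,

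$$q(z):=\frac1T\int_T^{2T}R_tG(z)\,dt\ge\frac{c\varepsilon^\theta}T-C\varepsilon\sqrt T-C_N\langle z\rangle^mT^{-N}.\tag{8}$$

The function $W=T^{-1}\int_T^{2T}\int_0^tR_rG\,dr\,dt$ is bounded by $CT$, and

$$M_t=W(Z_t)-W(Z_0)+\int_0^t(G-q)(Z_r)\,dr$$

is a martingale whose increments over unit intervals are bounded by $CT$. Hence

$$Y^\varepsilon_t-Y^\varepsilon_0=\varepsilon\int_0^{t/\varepsilon^2}q(Z_r)\,dr+O(T),$$

with the remainder measured in $L^2$. The process $Z$ satisfies (4) uniformly in $\varepsilon\le1$. Take $\delta<\min(\theta'-\theta,1-\theta')$ and $N>1/\delta$. Then (8) proves (ii). □

REMARK 1. In this example $\mu^y$ is a translate of $\mu$, so $\mu^y(f)$ is smooth in $y$ for every $f\in C_b^\infty$. The failure cannot be detected from such stationary averages. Truncating the example gives a uniform system for which the exit time of $Y^\varepsilon$ from a fixed interval tends to zero in probability.

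**4. Regularity of the coupled transition operators.** In this section we work in the uniform case with $\alpha+\beta\ge1$. Since $|J^{\pm1}_{t_0}|$ have bounded moments, the suprema in $(A_{\alpha,\beta})$ are continuous in the exponents. After an arbitrarily small change of the exponents we may therefore assume

$$0<\alpha,\beta<1<\alpha+\beta .$$

Replacing $(b,\sigma,G,\varepsilon)$ by $(t_0b,\sqrt{t_0}\sigma,\sqrt{t_0}G,\sqrt{t_0}\varepsilon)$ leaves (1) unchanged, so we also take $t_0=1$.

We write the slow variable as $y+\varepsilon\eta$, and regard $\xi=(\varepsilon,y)$ as a parameter and $z=(x,\eta)$ as the state. Fix an integer $T\ge1$ and an interval $\mathcal I\subset[0,T]$. Let $\pi$ be either the identity or $\pi_T(\eta)=T^2\pi_0(\eta/T^2)$, where $\pi_0\in C_b^\infty$ is the identity on the unit ball. Consider

$$dX=b\,dt+\sigma\,dB,\qquad d\eta=\mathbf 1_{\mathcal I}(t)\,[(G+\varepsilon F)\,dt+H\,dB],\tag{9}$$

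with all coefficients evaluated at $(X_t,y+\varepsilon\pi(\eta_t))$. Let $\Phi=(\Phi',\Phi'')$ be the flow over an interval $[k,k+1]$, split into its $x$ and $\eta$ parts. Put $Q_kh=\mathbb E\,h\circ\Phi$.

Constants below do not depend on $T$, $\mathcal I$, $\pi$, $\xi$ or $z$. The letter $K$ denotes random variables all of whose moments are bounded uniformly in these data. By $(A_r)$ and standard results [11, 15], $\Phi$ is a smooth diffeomorphism. Its derivatives in $z$, its inverse Jacobian and the norms of its Malliavin derivatives are $O(K)$.

Let $\tilde\gamma$ be the Malliavin matrix of $\Phi'$. Let $J$ and $\gamma$ belong to the frozen equation on the same interval, with starting point $x$ and parameter $y+\varepsilon\pi(\eta)$. The $\eta$-derivatives of the coefficients are $O(\varepsilon)$, and $y+\varepsilon\pi(\eta_t)$ moves by $O(\varepsilon K)$. Gronwall's lemma therefore gives

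$$(\nabla\Phi)^{\pm1}=\begin{pmatrix}J^{\pm1}&0\\O(K)&I\end{pmatrix}+O(\varepsilon K),\qquad\tilde\gamma=\gamma+O(\varepsilon K).\tag{10}$$

Let $\chi=\chi_0(\det\tilde\gamma/\delta_0)$, where $\chi_0$ is smooth with values in $[0,1]$, vanishes on $[0,\frac14]$ and equals $1$ on $[\frac12,\infty)$. By (10) and $(A_{\alpha,\beta})$, there are $\vartheta<1$ and $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$,

$$\mathbb E[(1-\chi)|J|^\beta]\le\vartheta,\qquad\mathbb E[(1-\chi)|J^{-1}|^\alpha]\le\vartheta,\qquad\mathbb E[1-\chi]\le\vartheta.\tag{11}$$

The third bound follows from the first two by Hölder's inequality, since $|J||J^{-1}|\ge1$.

Let $D$ denote the Malliavin derivative, and put $v_i=\sum_j(\tilde\gamma^{-1})_{ij}D\Phi'_j$ on $\{\chi>0\}$. If $W$ has uniformly bounded Malliavin–Sobolev norms, integration by parts in the direction $\chi Wv_i$ gives

$$\mathbb E[\chi W(\partial_{x_i}h)(\Phi)]=\mathbb E[K_i\,h(\Phi)]+\mathbb E[\chi W\,\Sigma_i\cdot(\nabla_\eta h)(\Phi)].\tag{12}$$

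Here $K_i=O(K)$ is the Skorokhod integral of $\chi Wv_i$, and $\Sigma_i=-\langle D\Phi'',v_i\rangle$. The variables $\chi$ and $\chi\Sigma_i$ are smooth in $z$, with derivatives $O(K)$.

From now on $0\le\varepsilon\le\varepsilon_T:=\varepsilon_0T^{-1/\min(\alpha,\beta)}$, and $\varepsilon_0$ may be decreased. We shall twice use the following fact about nonnegative sequences. If $\vartheta'<1$, $\delta T\le1$ and

$$p_{j+1}\le\vartheta'p_j+C(q_j+a),\qquad q_{j+1}\le q_j+C\delta(p_j+q_j)+a',\tag{13}$$

then $p_j+q_j\le C'(p_0+q_0+a+Ta')$ for $j\le T$. To see this, first apply Gronwall's lemma to $q_j+C\delta p_j/(1-\vartheta')$, and then use the first inequality.

Let $[h]_x$ and $[h]_\eta$ be the $\beta$-Hölder seminorms in each variable, and put $\|h\|_\beta=\|h\|_\infty+[h]_x+[h]_\eta$.

LEMMA 1. *For $h\in C_b^\infty$ and $j\le k\le T$, we have $\|Q_j\cdots Q_{k-1}h\|_\beta\le C\|h\|_\beta$. If $\pi=\pi_T$ and $|\xi-\xi'|\le1$, then*

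$$\|Q^\xi_j\cdots Q^\xi_{k-1}h-Q^{\xi'}_j\cdots Q^{\xi'}_{k-1}h\|_\infty\le CT^3|\xi-\xi'|^\beta\|h\|_\beta.\tag{14}$$

PROOF. Let $Q$ be one of the $Q_k$. By (10),

$$[Qh]_\eta\le[h]_\eta+C\varepsilon^\beta([h]_x+[h]_\eta).$$

Now take two points which differ only in $x$, at distance $r\le r_0\le1$. By Taylor's formula, (10) and (11), the increment of $\mathbb E[(1-\chi)h(\Phi)]$ between them is at most

$$\big\{(\vartheta+C(\varepsilon+r_0)^\beta)[h]_x+C[h]_\eta+C\|h\|_\infty\big\}r^\beta .$$

By (12), the $x$-gradient of $\mathbb E[\chi h(\Phi)]$ is at most $C(\|h\|_\infty+\|\nabla_\eta h\|_\infty)$. Apply this to the mollification of $h$ in $\eta$ at scale $r$. That mollification is within $C[h]_\eta r^\beta$ of $h$, and its $\eta$-gradient is at most $C[h]_\eta r^{\beta-1}$. So the increment of $\mathbb E[\chi h(\Phi)]$ is at most $C(\|h\|_\infty+[h]_\eta)r^\beta$. For $r>r_0$ we use the supremum norm.

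With $r_0$ and $\varepsilon_0$ small, this gives

$$[Qh]_x\le\vartheta'[h]_x+C([h]_\eta+\|h\|_\infty),\qquad\vartheta'<1,$$

and (13) proves the first claim. If $\pi=\pi_T$, then $\Phi^\xi-\Phi^{\xi'}=O(KT^2|\xi-\xi'|)$, and (14) follows by telescoping. □

The next lemma is the counterpart for measures. In it, $\|\cdot\|$ is the $L^1$ norm.

LEMMA 2. *Let $\rho\in W^{1,1}(\mathbb R^{d+\ell})$ be nonnegative, with $\|\rho\|\le1$ and $\|\nabla\rho\|\le A$, where $A\ge1$. For $k\le T$, the measure $\nu_k=\rho Q_0\cdots Q_{k-1}$ is a mixture $\int\rho_a\,\mathfrak m(da)$ of nonnegative $W^{1,1}$ functions such that*

$$\int\|\rho_a\|^{1-\alpha}\|\nabla\rho_a\|^\alpha\,\mathfrak m(da)\le CTA^\alpha .$$

PROOF. Put $p(\rho)=\|\rho\|^{1-\alpha}\|\nabla_x\rho\|^\alpha$ and $q(\rho)=\|\rho\|^{1-\alpha}\|\nabla_\eta\rho\|^\alpha$. We describe one step for an arbitrary nonnegative $\rho\in W^{1,1}$.

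For a locally Lipschitz weight $w$, the image of $w\rho$ under $\Phi$ has density $\rho^w=(w\rho/|\det\nabla\Phi|)\circ\Phi^{-1}$. The chain rule and (10) give

$$\|\nabla_x\rho^w\|\le\int|w|\,\big\{(|J^{-1}|+\varepsilon K)|\nabla_x\rho|+K|\nabla_\eta\rho|\big\}+\int K(|w|+|\nabla w|)\rho,\tag{15}$$

$$\|\nabla_\eta\rho^w\|\le\int|w|\,\big\{|\nabla_\eta\rho|+\varepsilon K|\nabla\rho|\big\}+\int K(|w|+|\nabla w|)\rho.\tag{16}$$

Let $(\psi_m)_{m\in\mathbb Z}$ be a smooth partition of unity on $\mathbb R$ by translates of one function, with $\psi_m$ supported in $[(m-1)s,(m+1)s]$. Here $s>0$ is fixed so that $\vartheta_1:=e^{2\alpha s}\vartheta<1$. Put $w_m=(1-\chi)\psi_m(\log|J^{-1}|)$. Then $\chi+\sum_m w_m=1$ and $\sum_m|\nabla w_m|\le K$. Moreover,

$$\rho Q=\rho_*+\mathbb E\sum_m\rho^{w_m},\qquad\rho_*=\mathbb E\rho^\chi .$$

We keep $\rho_*$ as a single piece, and the $\rho^{w_m}$ as separate pieces indexed by $m$ and by the noise.

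By (12) with $W=1$, for every test function $h$,

$$\int\rho_*\,\partial_{x_i}h=\int\rho\,\mathbb E[K_ih(\Phi)]+\mathbb E\int\rho^{\chi\Sigma_i}\cdot\nabla_\eta h .$$

Integrating the last term by parts and using (16), we obtain

$$\|\nabla_x\rho_*\|\le C(\|\rho\|+\|\nabla_\eta\rho\|+\varepsilon\|\nabla_x\rho\|).$$

For the other pieces we use (15) and the subadditivity of $t\mapsto t^\alpha$. Let $R_m=e^{(m+1)s}$, which bounds $|J^{-1}|$ where $w_m>0$. By Hölder's inequality, the main term contributes at most

$$
\begin{aligned}
&\mathbb E\sum_m\Big(\int w_mR_m^\alpha\rho\Big)^{1-\alpha}\Big(\int w_mR_m^\alpha|\nabla_x\rho|\Big)^\alpha\\
&\qquad\le\Big(\sup_z\mathbb E\sum_mw_mR_m^\alpha\Big)p(\rho)\le\vartheta_1p(\rho),
\end{aligned}
$$

where the last step is (11). The remaining terms are bounded by Hölder's inequality in the same way. Thus

$$p(\rho_*)+\mathbb E\sum_mp(\rho^{w_m})\le(\vartheta_1+C\varepsilon^\alpha)p(\rho)+Cq(\rho)+C\|\rho\| .$$

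Next use (16) for all the pieces, including $\rho_*$. Since the weights add up to $1$, Hölder's inequality gives

$$q(\rho_*)+\mathbb E\sum_mq(\rho^{w_m})\le q(\rho)+C\varepsilon^\alpha(p(\rho)+q(\rho))+C\|\rho\| .$$

Repeat the construction on every piece. The total mass is preserved, and the integrals of $p$ and $q$ over the pieces satisfy (13). The lemma follows. □

Fix a large constant $C_0$. Call a nonnegative function $\rho$ *$A$-admissible*, where $A\ge1$, if $\int\rho\le1$, $\int e^{|\eta|}\rho\le C_0$, and the total variation of $\nabla\rho$ is at most $A$. For $g\in C_b^\infty$ and $\mathcal I=[t_1,t_2]\subset[0,n]$, with an integer $n\le T$, define

$$\Psi(\varepsilon,y)=\int\rho(x,\eta)\,(P_{t_1}P^\varepsilon_{t_2-t_1}P_{n-t_2}g)(x,y+\varepsilon\eta)\,dx\,d\eta.\tag{17}$$

This is $\mathbb E\,g(X_n,y+\varepsilon\eta_n)$ for (9), with $\pi$ the identity and initial law $\rho$.

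PROPOSITION 2. *Let $\kappa=\beta(\alpha+\beta-1)/4$, and let $\rho$ be $A$-admissible. For $\xi,\xi'\in[0,\varepsilon_T]\times\mathbb R^\ell$ with $|\xi-\xi'|\le1$,*

$$|\nabla\Psi(\xi)|\le CT^6A^\alpha,\qquad|\nabla\Psi(\xi)-\nabla\Psi(\xi')|\le CT^6A^\alpha|\xi-\xi'|^\kappa+Ce^{-T}.\tag{18}$$

PROOF. By mollification we may assume $\rho\in W^{1,1}$. Let $\Psi_T$ be the analogue of $\Psi$ for $\pi=\pi_T$, with final observable $g^\xi(z)=g(x,y+\varepsilon\pi_T(\eta))$. The coefficients of $\eta$ are bounded, so $\mathbb P(\sup_{t\le T}|\eta_t|>T^2)\le Ce^{CT-T^2}$. The same bound therefore holds for $|\Psi-\Psi_T|$.

The second derivatives of both functions in $\xi$ are at most $Ce^{CT}$. Taylor's formula on a segment of length $\varepsilon_Te^{-T^2/2}/2$ then gives $|\nabla\Psi-\nabla\Psi_T|\le Ce^{-T}$. So it suffices to treat $\Psi_T$.

Let $\partial$ be a partial derivative in $\xi$. Put $h_k=Q_k\cdots Q_{n-1}g^\xi$ and $\dot Q\varphi=\mathbb E[\nabla\varphi(\Phi)\cdot\partial\Phi]$. Then

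$$\partial\Psi_T=\sum_{k<n}\nu_k(\dot Q_kh_{k+1})+\nu_n(\partial g^\xi).$$

Here $\partial\Phi$ and $\nabla\partial\Phi$ are $O(KT^2)$, and second derivatives of $\Phi$ in $\xi$ are $O(KT^4)$. The function $\partial g^\xi$ obeys the same bounds. By (14), the last term therefore satisfies (18).

For $\rho'\in W^{1,1}$ we have two estimates,

$$|\rho'(\dot Q\varphi)|\le CT^2\|\rho'\|\,\|\nabla\varphi\|_\infty,\qquad|\rho'(\dot Q\varphi)|\le CT^2(\|\rho'\|+\|\nabla\rho'\|)\|\varphi\|_\infty .$$

For the second, write $\nabla\varphi(\Phi)\cdot\partial\Phi=\nabla(\varphi\circ\Phi)\cdot(\nabla\Phi)^{-1}\partial\Phi$ and integrate by parts in $z$. Take the geometric mean of these estimates on each piece of Lemma 2. This gives

$$|\nu_k(\dot Q_k\varphi)|\le CT^3A^\alpha\|\varphi\|_\infty^\alpha\|\nabla\varphi\|_\infty^{1-\alpha}.\tag{19}$$

Let $h=h_{k+1}$, and let $h^{(r)}$ be its mollification at scale $r\le1$. By Lemma 1, the function $h^{(r/2)}-h^{(r)}$ is $O(r^\beta)$ and its gradient is $O(r^{\beta-1})$. Apply (19) and sum over dyadic scales. *The sum converges because $\alpha+\beta>1$*, and we get

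$$|\nu_k(\dot Q_k(h-h^{(r)}))|\le CT^3A^\alpha r^{\alpha+\beta-1}.$$

With $r=1$ this proves the first bound in (18).

It remains to compare $\nu_k(\dot Q_kh^{(r)})$ at $\xi$ and $\xi'$. We change $\nu_k$, $\dot Q_k$ and $h$ one at a time. We use (14) for $\nu_k$ and $h$, together with $\|h^{(r)}\|_{C^2}\le Cr^{-2}$. The difference is at most $CT^5r^{-2}|\xi-\xi'|^\beta$. Take $r=|\xi-\xi'|^{\beta/4}$ and sum over $k$. □

**5. The Poisson equation with a parameter.** Let $g\in C_b^\infty$ be centered, and put $u_t=\int_0^tP_sg\,ds$. By $(A_M)$, the limit $u=\lim_{t\to\infty}u_t$ exists and is centered. It satisfies $u=P_tu+u_t$, which is the integral form of $Lu=-g$ used in [19]. The function $L_1u$ need not exist, but its average can still be defined.

THEOREM 2. *Assume $(A_r)$, $(A_b)$, $(A_M)$ and $(A_{\alpha,\beta})$ with $\alpha+\beta\ge1$. Then $u$ is locally Hölder in $(x,y)$ of every order less than $\beta$. The limit*

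$$\mathcal Rg(y)=\lim_{t\to\infty}\int L_1u_t(x,y)\,\mu^y(dx)$$

*exists locally uniformly in $y$ and is continuous. In the uniform case the convergence is uniform, and $\mathcal Rg$ is bounded and uniformly continuous.*

PROOF. By truncation we may work in the setting of Section 4.

A. *Hölder continuity.* Apply Lemma 1 at $\varepsilon=0$ to the functions $P_sg$, $0\le s\le1$. It shows that the $\beta$-Hölder norm of $P_tg$ in $(x,y)$ is at most $C(1+t)^3$. Interpolating with $|P_tg|\le C_N\langle x\rangle^m(1+t)^{-N}$ and integrating in $t$ proves the first claim.

B. *Small functions have small derivatives.* Let $\rho$ be $A$-admissible, with $A$ bounded by a fixed constant. Call a quantity *negligible in $n$* if, for every $N$, it is bounded by $C_Nn^{-N}(1+\int\langle x\rangle^m\rho)$ for some $m=m(N)$, uniformly in $y$. By (18), for $0<s\le\varepsilon_T$,

$$|\partial_\varepsilon\Psi(0,y)|\le2s^{-1}\sup_{\varepsilon\le\varepsilon_T}|\Psi(\varepsilon,y)|+CT^6s^\kappa+Ce^{-T}.$$

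Take for $s$ a large negative power of $T$. We see that if $\Psi$ is negligible in $T$, then so is $\partial_\varepsilon\Psi(0,y)$. The same holds for the difference of two functions of the form (17).

C. *The limit.* Duhamel's formula gives

$$\partial_\varepsilon\Psi(0,y)=\int\rho\;\eta\cdot\nabla_yP_ng(x,y)\,dz+\int_{\mathcal I}\int\rho\;P_tL_1P_{n-t}g(x,y)\,dz\,dt.\tag{20}$$

If $\mathcal I$ is a point, then $\Psi$ is negligible in $n$ by $(A_M)$. So the first term in (20) is negligible in $n$.

Fix $r\in[0,1]$. For $n=k+1+j$ and $\mathcal I=[k+1-r,k+1]$, write $\Psi_{k,j}$ for (17), and $c(k,j)$ for the second term in (20). If $j\ge k$, then $\Psi_{k,j}$ is negligible in $j$, by $(A_M)$ and (4). If $k\ge j$, then $\Psi_{2k,j}-\Psi_{k,j}$ is negligible in $k$, by $(A_M)$ applied to the initial frozen stretch. By Step B, the same statements hold for $c(k,j)$ and for $c(2k,j)-c(k,j)$.

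For fixed $j$, as $k\to\infty$,

$$c(k,j)\to\|\rho\|\,c_j,\qquad c_j=\int_j^{j+r}\mu^y(L_1P_tg)\,dt .$$

Summing over doublings of $k$, we find that $c(k,j)-\|\rho\|c_j$ is negligible in $k$ for $k\ge j$. Now take $k=j$ and a fixed smooth, compactly supported probability density $\rho$. This gives $|c_j|\le C_N(1+j)^{-N}$, uniformly in $y$ and $r$. Hence the limit $\mathcal Rg$ exists uniformly and is bounded.

For $\varphi\in C_b^\infty$, the function $\mu^y(\varphi)$ is the uniform limit of the Lipschitz functions $P_s\varphi(0,y)$ as $s\to\infty$. So $\mathcal Rg$ is uniformly continuous. □

We record a consequence of this proof. For $\mathcal I=[0,n]$, the second term in (20) is $\sum_{k+j=n-1}c(k,j)$ with $r=1$. Splitting the sum according to whether $k\ge j$, we obtain that

$$\partial_\varepsilon\Psi(0,y)-\|\rho\|\,\mathcal Rg(y)\quad\text{is negligible in }n.\tag{21}$$

We now pass from regular initial laws to a fixed initial point.

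PROPOSITION 3. *In the setting of Section 4, let $T=\lceil\varepsilon^{-\delta}\rceil$ with $\delta=\kappa(1-\alpha)/20$. There is $m$ such that, for centered $g\in C_b^\infty$ and any $\varphi\in C_b^\infty$, as $\varepsilon\to0$,*

$$\sup_{x,y}\ \langle x\rangle^{-m}\Big(|\varepsilon^{-1}P^\varepsilon_Tg(x,y)-\mathcal Rg(y)|+|P_T^\varepsilon\varphi(x,y)-\mu^y(\varphi)|\Big)\to0 .$$

PROOF. For small $\varepsilon$ we have $\varepsilon\le\varepsilon_T$. By (14) and the tail bound in the proof of Proposition 2, $|P^\varepsilon_T\varphi-P_T\varphi|\le CT^3\varepsilon^\beta+Ce^{-T}$. Together with $(A_M)$, this proves the claim about $\varphi$.

For $g$, take $\pi$ to be the identity and let $\eta$ move at all times.

A. *Starting with a nondegenerate step.* Fix $(\varepsilon,y)$ and $x$, and define a measure $\nu$ by $\nu(h)=\mathbb E[\chi\,h(\Phi(x,0))]$. This measure is kept fixed when we vary the parameter below. Let $T/2-1\le n\le T$, and let $\Psi_\nu$ be (17) with initial measure $\nu$ and $\mathcal I=[0,n]$.

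Let $\phi_\varrho$, $\varrho\le1$, be an even, compactly supported mollifier in $\eta$ at scale $\varrho$. By (12), the density $\rho_\varrho=\nu*\phi_\varrho$ is $(C/\varrho)$-admissible. Translating $\eta$ by $\zeta$ amounts to translating $y$ by $\varepsilon\zeta$. The first bound in (18) therefore shows that $\Psi_{\rho_\varrho}$ and $\Psi_{\rho_{\varrho/2}}$ are both within $CT^6\varepsilon\varrho^{1-\alpha}$ of $\Psi_{\nu*\phi_\varrho*\phi_{\varrho/2}}$ at $(\varepsilon,y)$. Since $\alpha<1$, summation over dyadic scales gives

$$|\Psi_\nu(\varepsilon,y)-\Psi_{\rho_\varrho}(\varepsilon,y)|\le CT^6\varepsilon\varrho^{1-\alpha}.$$

The second bound in (18) gives

$$|\Psi_{\rho_\varrho}(\varepsilon,y)-\Psi_{\rho_\varrho}(0,y)-\varepsilon\,\partial_\varepsilon\Psi_{\rho_\varrho}(0,y)|\le C\varepsilon(T^6\varrho^{-\alpha}\varepsilon^\kappa+e^{-T}).$$

With $\varrho=\varepsilon^{\kappa/2}$, both errors are $o(\varepsilon)$. By $(A_M)$ and (4), $\Psi_{\rho_\varrho}(0,y)=o(\varepsilon)\langle x\rangle^m$ for a suitable $m$.

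The expression (20) is affine in $\eta$ and the mollifier is even, so $\partial_\varepsilon\Psi_{\rho_\varrho}(0,y)$ does not depend on $\varrho$. We evaluate it by (21) with $\varrho=1$. We conclude that, uniformly in $x$, $y$ and $n$,

$$\Psi_\nu(\varepsilon,y)=\varepsilon\,\mathbb E[\chi]\,\mathcal Rg(y)+o(\varepsilon)\langle x\rangle^m.\tag{22}$$

B. *Waiting for a nondegenerate step.* Run (3) from $(x,y)$. Let $\chi_i$ be the cutoff for the interval $[i,i+1]$, with parameter $(\varepsilon,Y_i)$ and initial state $(X_i,0)$. Put $w_i=\prod_{j<i}(1-\chi_j)$ and $i_0=\lfloor T/2\rfloor$. Then

$$1=\sum_{i<i_0}w_i\chi_i+w_{i_0},$$

and $\mathbb Ew_i\le\vartheta^i$ by (11). Multiply this identity by $g(X_T,Y_T)$, and apply the Markov property and (22) to the $i$th term. We get

$$P^\varepsilon_Tg(x,y)=\varepsilon\sum_{i<i_0}\mathbb E[w_i\chi_i\,\mathcal Rg(Y_i)]+o(\varepsilon)\sum_i\mathbb E[w_i\langle X_i\rangle^m]+O(\vartheta^{i_0}).$$

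The second sum is at most $C\langle x\rangle^m$, by the Cauchy–Schwarz inequality and (4). Finally, $\mathbb E\sup_{t\le T}|Y_t-y|\le C\varepsilon T\to0$, and $\mathcal Rg$ is bounded and uniformly continuous. The claim follows. □

**6. Diffusion approximation.** Let $\bar G_t=\int_0^tP_sG\,ds$. Define a matrix $M_t$ by

$$(M_t)_{jl}=G_j\,(\bar G_t)_l+\sum_i(\sigma H^*)_{ij}\,\partial_{x_i}(\bar G_t)_l,$$

and put

$$\bar b(y)=\mu^y(F)+\lim_{t\to\infty}\mu^y(L_1\bar G_t),\qquad\bar a(y)=\mu^y(HH^*)+\lim_{t\to\infty}\mu^y(M_t+M_t^*).$$

When $\bar G_t$ converges together with the derivatives that occur here, these are the classical coefficients.

THEOREM 3. *Assume $(A_r)$, $(A_b)$, $(A_M)$, $(A_G)$ and $(A_{\alpha,\beta})$ with $\alpha+\beta\ge1$. Then $\bar a$ and $\bar b$ are well defined and continuous. Let*

$$\mathcal L=\tfrac12\sum_{i,j}\bar a_{ij}(y)\partial_{y_i}\partial_{y_j}+\sum_i\bar b_i(y)\partial_{y_i}.$$

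(i) *In the uniform case $\bar a$ and $\bar b$ are bounded. For every initial point, the family $Y^\varepsilon$ is tight in $C([0,\infty);\mathbb R^\ell)$ as $\varepsilon\to0$, and every limit point solves the martingale problem for $\mathcal L$.*

(ii) *In general, if that martingale problem is well posed, then $Y^\varepsilon$ converges in law in $C([0,\infty);\mathbb R^\ell)$ to the diffusion with generator $\mathcal L$.*

The problem is well posed, for instance, in the uniform case when $\bar a(y)$ is positive definite for every $y$ [21].

PROOF. *Step* 1. *The coefficients.* Theorem 2 applied to the components of $G$ gives the claims about $\bar b$. Let $f\in C_b^\infty(\mathbb R^\ell)$. The function $g=L_1f=G\cdot\nabla f$ is centered, and its $u_t$ equals $\bar G_t\cdot\nabla f$. Thus

$$L_1u_t=(L_1\bar G_t)\cdot\nabla f+\sum_{j,l}(M_t)_{jl}\,\partial_j\partial_lf .$$

Theorem 2, with $f$ equal to $\sin(v\cdot y)$ and $\cos(v\cdot y)$ for $v\in\mathbb R^\ell$, gives the claims about $\bar a$. Moreover,

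$$\mathcal Lf=\mathcal R(L_1f)+\mu^y(L_2f).$$

*Step* 2. *The test function.* Work in the setting of Section 4, with $T$ as in Proposition 3, and put

$$f^\varepsilon=P^\varepsilon_Tf .$$

Then $\|f^\varepsilon-f\|_\infty\le C\varepsilon T\to0$. The generator of (1) commutes with $P^\varepsilon_T$. By Proposition 3, its action on $f^\varepsilon$ is

$$\varepsilon^{-1}P^\varepsilon_TL_1f+P^\varepsilon_TL_2f=\mathcal Lf+e_\varepsilon,\qquad|e_\varepsilon(x,y)|\le o(1)\langle x\rangle^m .$$

Consequently

$$f^\varepsilon(X^\varepsilon_t,Y^\varepsilon_t)-\int_0^t\big[\mathcal Lf(Y^\varepsilon_s)+e_\varepsilon(X^\varepsilon_s,Y^\varepsilon_s)\big]ds\tag{23}$$

is a martingale. By (4), $\mathbb E\int_0^te_\varepsilon^2(X^\varepsilon_s,Y^\varepsilon_s)\,ds\to0$ for every $t$.

*Step* 3. *Tightness and identification.* Let $y_0$ be the initial value, and take $f(y)=f_0((y-y_0)/R)$. Here $f_0\ge0$ is smooth, vanishes at $0$ and equals $1$ outside the unit ball. For $R\ge1$ we have $|\mathcal Lf|\le C/R$, and optional stopping in (23) gives

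$$\limsup_{\varepsilon\to0}\mathbb P\Big(\sup_{s\le t}|Y^\varepsilon_s-y_0|\ge R\Big)\le Ct/R .$$

This bound and Step 2 are the hypotheses of Theorems 3.9.1 and 3.9.4 of [6]. They give tightness in the Skorokhod space, and hence in $C$, since the paths are continuous. The function $\mathcal Lf$ is bounded and continuous, so we may pass to the limit in (23). This proves (i).

*Step* 4. *Localization.* Truncate the system outside a ball. This does not change $\mathcal L$ inside the ball, nor $Y^\varepsilon$ before its exit time. By (i) and the localization of well-posed martingale problems ([21], Theorem 10.1.1), every limit point of the truncated system agrees with the $\mathcal L$-diffusion up to that exit time. The diffusion does not explode, so letting the radius tend to infinity proves (ii). □

COROLLARY 1. *Let $\alpha,\beta\in[0,1]$. The family $Y^\varepsilon$ converges in law for every system that satisfies $(A_r)$, $(A_b)$, $(A_M)$, $(A_G)$, $(A_{\alpha,\beta})$ and has a well-posed limiting martingale problem, provided $\alpha+\beta\ge1$. If $\alpha+\beta<1$, there is a system satisfying these five conditions for which $Y^\varepsilon_t$ is not tight for any $t>0$.*

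PROOF. The first part is Theorem 3. For the second, apply Theorem 1 with $\alpha_*>\alpha$, $\beta_*>\beta$ and $\alpha_*+\beta_*<1$. □

REMARK 2. For the systems of Theorem 1 with $\alpha_*+\beta_*>1$, the coefficients $\bar a$ and $\bar b$ are constant by translation invariance. Hence $Y^\varepsilon$ converges to a Brownian motion with drift, although $\bar G$ is not Hölder of any order above $\beta_*$, and $\beta_*$ may be arbitrarily small. The threshold is sharp for the class of systems with given exponents. We do not claim that $(A_{\alpha,\beta})$ is necessary for each individual system.
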